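# Clearing financial networks in polynomial time under arbitrary monotone payment rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanellopoulos, Kyropoulou and Zhou gave an algorithm for the maximal clearing payments of a financial network with priority-proportional payments and default costs. The strongest extension so far handles monotone piecewise-linear rules in time polynomial in the number $K$ of pieces. We reduce this dependence exponentially. Given oracle access to the rules of $n$ firms, we compute the greatest and the least clearing payments exactly in $\mathrm{poly}(n,\log K)$ operations, with default costs and negative external assets. Clearing is therefore polynomial for all efficiently evaluable coin-ranking strategies, where the known algorithms were pseudo-polynomial. Arbitrary real monotone rules can be cleared to accuracy $\varepsilon$ in time polynomial in $\log(1/\varepsilon)$ instead of $1/\varepsilon$.

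## 1. Previous work and what is new

**Clearing algorithms.** Eisenberg and Noe [1] computed the greatest clearing payments for proportional rules, and Rogers and Veraart [2] added default costs. Kanellopoulos, Kyropoulou and Zhou [3, Theorem 3] extended this to priority-proportional rules. Their procedure contains a limit computation for which no time bound is proved. Two papers of 2026 repair this and go further.

- Csáji, Mateiu, Popa and Schlotter [4] give a polynomial algorithm, based on linear programming, for priority-proportional rules with default costs and negative external assets.
- Besting, Hoefer and Huth [5] compute the greatest and the least clearing state for all explicitly listed monotone piecewise-linear rules with default costs. Their time is polynomial in the number of breakpoints. They treat general monotone rules by piecewise-linear approximation.

Bertschinger, Hoefer and Schmand [6] study *coin-ranking* (or unit-ranking) strategies, in which a firm may assign each successive coin to any creditor. Their clearing algorithm is polynomial in the length of the listed ranking, which is pseudo-polynomial in general. Hoefer, Ventre and Wilhelmi [7] assume an efficient clearing oracle when they treat general monotone rules.

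**General fixed-point methods.** Without default costs, the clearing map is nonexpansive in $\ell_1$. For $\ell_1$-contractions, the known algorithm with polynomially many queries is not time-efficient [8], and the time bound of [9] is exponential in the dimension. The recent polynomial algorithm for $\ell_\infty$-contractions (see [10]) does not apply directly, because clearing maps can expand $\ell_\infty$ distances.

**New results.** The table compares our bounds with the best earlier bounds known to us that are polynomial in $n$. Here $L$ is the largest total liability of a firm.

| Payment rules | Previously | This paper |
|---|---|---|
| Piecewise linear, $K$ pieces per firm, exact | $\mathrm{poly}(n,K)$ [5] | $\mathrm{poly}(n,\log K)$ |
| Coin ranking, exact | $\mathrm{poly}(n,L)$ [5, 6] | $\mathrm{poly}(n,\log L)$ |
| Any monotone rule, accuracy $\varepsilon$ | $\mathrm{poly}(n,L/\varepsilon)$ via [5] | $\mathrm{poly}(n,\log(L/\varepsilon))$ |
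| Priority-proportional, $k$ classes in total | Linear systems or LPs at each breakpoint [4, 5] | $O(n^2(n+k))$ operations in total |

The first three rows are the main contribution. Exponentially many pieces arise naturally: they appear as soon as priority-proportional payments must be made in whole coins.

Coin-ranking clearing contains the switching game ARRIVAL [11]. ARRIVAL was recently shown to be in P, for the explicit single-token model [12]. We do not claim that result, and our proofs do not use it; we have not compared the two methods in detail. Corollary 7 extends it to many tokens and to arbitrary, even aperiodic, switching sequences.

**The idea.** We interpolate each rule between the few points queried so far and clear the interpolated network. The answer can be very far from the true one. Nevertheless, *at least one* firm has its computed inflow and its true inflow in the same unresolved interpolation interval. We cannot tell which firm this is, so we bisect the current interval of every firm. After $O(n\log K)$ rounds the answer is exact.

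## 2. Model and main theorems

Let $V=\{1,\dots,n\}$. Vectors are ordered coordinatewise. For $q\in\mathbb R^n$ and $S\subseteq V$, write $q(S)=\sum_{w\in S}q_w$.

A **response** with $K\ge1$ pieces is a function $\varphi:\mathbb R\to\mathbb R^n$ specified by rational **corners** $(t_0,q_0),\dots,(t_K,q_K)$ with $t_0<\dots<t_K$. It satisfies $\varphi(t_j)=q_j$, is affine between consecutive corners, and is constant on $(-\infty,t_0]$ and on $[t_K,\infty)$. We require

$$\varphi(t)\le\varphi(t')\quad\text{and}\quad\|\varphi(t')-\varphi(t)\|_1\le t'-t\qquad\text{for all }t\le t'.\tag{1}$$

Thus one more unit of income lowers no payment and causes at most one more unit of total payment.

In a **financial network**, firm $v$ has:

- a liability vector $\ell_v\in\mathbb Q_{\ge0}^n$, with total $L_v$;
- external assets $e_v\in\mathbb Q$, of either sign;
- a response $\psi_v$ with $0\le\psi_v\le\ell_v$, which gives its payments in default.

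On receiving inflow $t$, the firm pays

$$P_v(t)=\begin{cases}\ell_v&\text{if }e_v+t\ge L_v,\\ \psi_v(t)&\text{otherwise.}\end{cases}$$

A **clearing state** is a fixed point $y$ of $\Phi(y)=\sum_vP_v(y_v)$. Its **clearing payments** are the vectors $P_v(y_v)$.

We use the following form of the Knaster–Tarski theorem. A bounded monotone map $H:\mathbb R^n\to\mathbb R^n$ has a greatest fixed point $y^+$ and a least fixed point $y^-$, and

$$y\le H(y)\Rightarrow y\le y^+,\qquad y\ge H(y)\Rightarrow y\ge y^-.\tag{2}$$

In particular, greatest and least clearing payments exist.

**The usual model is a special case.** A *monotone rule* is a nondecreasing map $p_v:[0,L_v]\to\mathbb R^n_{\ge0}$ with $\|p_v(x)\|_1=x$ and $p_v(L_v)=\ell_v$. With default costs $\alpha_v,\beta_v\in[0,1]$, put

$$\psi_v(t)=p_v\big(\min\{L_v,\max\{0,\bar e_v+\beta_vt\}\}\big).\tag{3}$$

Here $\bar e_v=\alpha_ve_v$ if $e_v\ge0$. If $e_v<0$, either convention $\bar e_v\in\{e_v,\alpha_ve_v\}$ may be used.

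If $p_v$ is piecewise linear with breakpoints $x_j$, then $\psi_v$ is a response with corners $((x_j-\bar e_v)/\beta_v,\ p_v(x_j))$. The exception is $\beta_v=0$ or $L_v=0$, when $\psi_v$ is a constant that can be found by binary search. A priority-proportional rule has one piece per priority class. Without default costs, $P_v=\psi_v$.

**Theorem 1.** Consider a financial network with $n$ firms.

**(a)** Suppose $\psi_v$ has a known number $K_v\le K$ of pieces, where $K\ge2$, and an oracle returns its $j$-th corner on query $(v,j)$. A deterministic algorithm computes the greatest and the least clearing payments exactly, using

$$O(n^3\log K)\text{ queries}\quad\text{and}\quad O(n^6\log^2K)\text{ arithmetic operations.}$$

If $P_v=\psi_v$ for all $v$, both bounds drop by a factor of $n$. All numbers have bit length polynomial in the input size and the maximum length of an oracle answer.

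**(b)** Suppose instead that the oracle only evaluates $\psi_v$ at rational points. Suppose we know an integer $Q\ge2$ such that every breakpoint $t_j$ lies in $[-Q,Q]$ and has denominator at most $Q$. Then the same payments can be computed exactly in time polynomial in the input size, $\log Q$, and the maximum length of an oracle answer.

**Theorem 2.** If the responses are listed explicitly, with $N$ pieces in total, the greatest clearing payments can be computed in $O(n^2N)$ arithmetic operations on numbers of polynomial bit length.

## 3. The same-cell lemma

A **network map** is a map $F(y)=\sum_v\varphi_v(y_v)$ in which every $\varphi_v$ is a response. It is continuous, monotone and bounded.

A finite nonempty set $T\subset\mathbb R$ cuts the line into **cells**: the ray $(-\infty,\min T)$, the intervals $[t,t')$ between consecutive elements of $T$, and the ray $[\max T,\infty)$. Two points $x<x'$ lie in different cells exactly when $(x,x']$ meets $T$.

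**Lemma 3.** Let $F$ and $G$ be network maps with responses $\varphi_v$ and $\gamma_v$, and let $y$ and $z$ be their respective greatest fixed points. Suppose that, for each $v$, the responses $\varphi_v$ and $\gamma_v$ agree on a finite nonempty set $T_v$.

If $y\ne z$, then there is a firm $v$ such that $y_v$ and $z_v$ lie in the same cell of $T_v$, and $\varphi_v$ and $\gamma_v$ are not identical on that cell.

*Proof.* Suppose there is no such $v$. The statement is symmetric in $F$ and $G$, so we may assume that $S=\{v:y_v>z_v\}$ is nonempty.

For each $v$, choose $m_v$ with $\varphi_v(m_v)=\gamma_v(m_v)$ such that

$$z_v<m_v\le y_v\quad(v\in S),\qquad y_v\le m_v\le z_v\quad(v\notin S).$$

If $y_v$ and $z_v$ lie in different cells, a point of $T_v$ will do. If they lie in the same cell, the two responses agree on that cell, and $m_v=y_v$ will do.

Define

$$\Delta_v=\varphi_v(y_v)-\gamma_v(z_v)=\big[\varphi_v(y_v)-\varphi_v(m_v)\big]+\big[\gamma_v(m_v)-\gamma_v(z_v)\big].$$

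By (1), both brackets are nonpositive for $v\notin S$. For $v\in S$, both are nonnegative, with $\ell_1$-norms at most $y_v-m_v$ and $m_v-z_v$ respectively. Since $y-z=\sum_v\Delta_v$,

$$\sum_{v\in S}(y_v-z_v)=\sum_{v\in V}\Delta_v(S)\le\sum_{v\in S}\Delta_v(S)\le\sum_{v\in S}\big[(y_v-m_v)+(m_v-z_v)\big].$$

The two ends are equal, so every bound used is tight. In particular,

$$\big(\gamma_v(m_v)-\gamma_v(z_v)\big)(S)=m_v-z_v>0\qquad(v\in S).$$

The function $t\mapsto\gamma_v(t)(S)$ is 1-Lipschitz, so it has slope 1 throughout $[z_v,m_v]$. Let $a_v$ be the right derivative of $\gamma_v$ at $z_v$. Then $a_v\ge0$, $a_v(V)\le1$ and $a_v(S)=1$. Hence, for each $v\in S$, the vector $a_v$ is a probability distribution on $S$.

The Markov chain on $S$ with these transition probabilities has a stationary distribution $h$, so $\sum_{v\in S}h_va_v=h$. Extend $h$ by zero outside $S$. By piecewise linearity, for small $\delta>0$,

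$$G(z+\delta h)=G(z)+\delta\sum_{v\in S}h_va_v=z+\delta h.$$

This contradicts the maximality of $z$. ∎

The last step, adding a circulation on a closed set of firms, is familiar from the analysis of multiple clearing states [1, 5]. Here it is used to compare two different networks.

## 4. Explicit networks: proof of Theorem 2

We use monotone pivoting, in the tradition of Chandrasekaran [13] and of the breakpoint-by-breakpoint method of [5].

The proof uses only the following properties of $P_v$. It is nondecreasing, right-continuous and piecewise linear with finitely many pieces. It is constant near $-\infty$ and near $+\infty$, and its slope vectors have $\ell_1$-norm at most 1. So the proof also covers every explicitly listed network map.

### State and invariants

Let $\Gamma_v\subset\mathbb R\times\mathbb R^n$ be the graph of $P_v$, with any jump filled in by a vertical segment. This polygonal line is totally ordered coordinatewise.

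Choose $Y$ larger than all breakpoints and all coordinates of all values of $\Phi$. Cut $\Gamma_v$ off above first coordinate $Y$. Call its vertices, including the new endpoint, corners. There are $O(N)$ corners in total, and $N\ge n$.

Let $y^*$ be the greatest fixed point of $\Phi$. Put $q_v^*=P_v(y_v^*)$ and $\xi_v^*=(y_v^*,q_v^*)$.

The algorithm keeps a point $\xi_v=(y_v,q_v)\in\Gamma_v$ for each $v$, and a set $B\subseteq V$. The **deficit** is

$$d=y-\sum_vq_v.$$

The **current piece** of $v$ is the segment or ray of $\Gamma_v$ that contains the points immediately below $\xi_v$. Write its upward direction as $(\eta_v,a_v)$, where $a_v\ge0$. For a vertical piece, $\eta_v=0$. For any other piece we normalise to $\eta_v=1$, so that $\|a_v\|_1\le1$. Let $A$ be the matrix with columns $a_v$.

The invariants are:

- **(I1)** $d\ge0$, and $d_v=0$ for all $v\in B$.
- **(I2)** $\xi_v\ge\xi_v^*$ for all $v$.
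- **(I3)** $\eta_v=1$ for all $v\in B$, and $I-A_{BB}$ is invertible.
- **(I4)** Every firm outside $B$ is at a corner, with at most one exception. An exceptional firm has positive deficit.

Initially $B=\emptyset$ and $\xi_v=(Y,P_v(Y))$. All four invariants hold.

Under (I3), the matrix $A_{BB}$ is nonnegative with column sums at most 1. By the Perron–Frobenius theorem, $I-A_{BB}$ is invertible exactly when $A_{BB}$ has spectral radius below 1. Consequently,

$$(I-A_{BB})^{-1}=\sum_{i\ge0}A_{BB}^i\ge0,\tag{4}$$

and invertibility is inherited by subsets of $B$.

### One step

If $d=0$, stop. Right-continuity gives $q_v\le P_v(y_v)$, so $y=\sum_vq_v\le\Phi(y)$. By (2) and (I2), $y=y^*$.

Otherwise choose $s$ with $d_s>0$, taking the exceptional firm if there is one. By (I1), $s\notin B$. Define $h\ge0$ by

$$h_s=1,\qquad h_B=(I-A_{BB})^{-1}A_{Bs},\qquad h_v=0\text{ otherwise}.$$

Move each point to $\xi_v-\theta h_v(\eta_v,a_v)$, increasing $\theta$ from 0. The deficit $d_w$ changes at rate $(Ah)_w-\eta_wh_w$. This rate is zero on $B$ and nonnegative outside $B\cup\{s\}$. At $s$ it equals $-\rho$, where

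$$\rho=\eta_s-A_{ss}-A_{sB}(I-A_{BB})^{-1}A_{Bs}.$$

End the move at the first value $\theta_1>0$ at which $d_s=0$ or some moving point reaches the lower end of its piece. Such a value exists: if the piece of $s$ has no lower end, then $a_s=0$ and $\rho=1$.

Update $B$ in two stages. First, if $d_s=0$, insert $s$. Second, delete every firm that has just reached the lower end of its piece.

### The invariants are preserved

Invariants (I1) and (I4) follow directly from the construction.

For (I3), suppose $s$ is inserted. Then $\rho>0$, which forces $\eta_s=1$. By the Schur complement formula, the insertion multiplies $\det(I-A_{BB})$ by $\rho$. Deletions preserve invertibility, and the firms remaining in $B$ keep their current pieces.

For (I2), let $\theta_0$ be the largest value in $[0,\theta_1]$ at which (I2) holds. Suppose $\theta_0<\theta_1$. At $\theta_0$, the current pieces are unchanged, $d\ge0$ and $d_s>0$. Hence

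$$y_s>\sum_v(q_v)_s\ge\sum_v(q_v^*)_s=y_s^*.$$

Now suppose that $y_u>y_u^*$ and $A_{wu}>0$. The points of $\Gamma_u$ slightly below $\xi_u$ are still above $\xi_u^*$, and they pay strictly less to $w$. Thus $(q_u)_w>(q_u^*)_w$, and

$$y_w\ge\sum_v(q_v)_w>y_w^*.$$

By (4), every $w$ with $h_w>0$ is reachable from $s$ along arcs $u\to w'$ with $A_{w'u}>0$. So every moving firm has $y_w>y_w^*$ at $\theta_0$. Then (I2) holds slightly beyond $\theta_0$, a contradiction.

### Complexity

Points only move down, so there are $O(N)$ arrivals at corners. Every deletion from $B$ is such an arrival, and insertions exceed deletions by at most $n$. Every step ends in an arrival or an insertion. Hence there are $O(N)$ steps, insertions and deletions.

We maintain $(I-A_{BB})^{-1}$ by the standard block-inverse formulas. Each insertion or deletion costs $O(n^2)$ operations, and so does the rest of each step. The total is $O(n^2N)$.

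It remains to bound the bit lengths. During a step, all firms outside $B\cup\{s\}$ are at corners, and the others lie on pieces given by the input. The equations $d_B=0$ restrict the state to a line. The event that ends the step is one more linear equation, which is nonconstant on that line.

The new state is therefore the unique solution of a linear system of order at most $n$, with coefficients formed directly from the input. By Cramer's rule it has polynomial bit length. The same then holds for the inverse, $h$, $d$ and $\theta_1$. ∎

## 5. Proof of Theorem 1

### Step 1: the greatest fixed point of a network map

Let $F$ be a network map whose responses $\varphi_v$ are given by corner oracles. Write $t_{v,j}$ for the breakpoints of $\varphi_v$.

The algorithm keeps the set $T_v$ of breakpoints whose corners it has queried. Initially $T_v=\{t_{v,0},t_{v,K_v}\}$. A bounded cell $[t_{v,i},t_{v,j})$ has **width** $j-i$, and it is **coarse** if its width is at least 2.

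Repeat the following round.

1. Let $\gamma_v$ be the piecewise-linear function whose corners are the queried corners of $\varphi_v$.
2. Use Section 4 to compute the greatest fixed point $z$ of $G(x)=\sum_v\gamma_v(x_v)$.
3. If no $z_v$ lies in a coarse cell, return $z$.
4. Otherwise, for every $v$ such that $z_v$ lies in a coarse cell $[t_{v,i},t_{v,j})$, query corner $\lfloor(i+j)/2\rfloor$ and add its breakpoint to $T_v$.

Condition (1) holds between any two corners of $\varphi_v$, so $\gamma_v$ is a response. It agrees with $\varphi_v$ on $T_v$ and on every cell that is not coarse. Let $y$ be the greatest fixed point of $F$.

*Correctness.* If $z\ne y$, Lemma 3 gives a firm $v$ for which $y_v$ and $z_v$ lie in the same coarse cell. So the algorithm can return only $y$.

*Number of rounds.* In every non-final round, there is a firm $v$ whose cell containing $y_v$ is bisected. If $z\ne y$, take the firm just found. If $z=y$, take any firm handled in line 4.

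The vector $y$ is fixed throughout. The cell containing $y_v$ initially has width $K_v$, unless it is unbounded and never split. A bisection reduces width $r$ to at most $\lceil r/2\rceil$. Thus this cell is bisected at most $\lceil\log_2K\rceil$ times, and there are at most

$$n\lceil\log_2K\rceil+1$$

rounds.

*Cost.* Each round makes at most $n$ queries. Hence $O(n^2\log K)$ corners are queried in total. By Section 4, each round takes $O(n^4\log K)$ operations, for a total of $O(n^5\log^2K)$. Each call to Section 4 receives only oracle answers as data, so bit lengths do not accumulate between rounds.

### Step 2: the least fixed point of a network map

The function $t\mapsto-\varphi_v(-t)$ is a response. Its corners are those of $\varphi_v$, negated and in reverse order. The least fixed point of $F$ is the negative of the greatest fixed point of $x\mapsto-F(-x)$, so Step 1 applies.

Given a clearing state, its payments can be evaluated by one binary search per firm. This proves (a) when $P_v=\psi_v$ for all $v$.

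### Step 3: default costs

We use the default-set iteration of [1, 2]. For $D\subseteq V$, define the network map

$$F^D(y)=\sum_{v\in D}\psi_v(y_v)+\sum_{v\notin D}\ell_v.$$

Let $\mathrm{Def}(y)=\{v:e_v+y_v<L_v\}$, so that $\Phi(y)=F^{\mathrm{Def}(y)}(y)$. Enlarging $D$ lowers $F^D$. By (2), it also lowers both extreme fixed points of $F^D$. Let $y^+$ and $y^-$ be the greatest and least clearing states.

*Greatest state.* Start with $D=\emptyset$. Compute the greatest fixed point $y$ of $F^D$, replace $D$ by $\mathrm{Def}(y)$, and repeat until $D$ is unchanged.

By induction, the sets increase and the vectors decrease. So there are at most $n+1$ iterations, and the final vector is a clearing state.

Moreover, $D\subseteq\mathrm{Def}(y^+)$ throughout. Indeed, this inclusion gives $F^D(y^+)\ge y^+$. Then $y\ge y^+$ by (2), and hence $\mathrm{Def}(y)\subseteq\mathrm{Def}(y^+)$. The final clearing state is thus at least $y^+$, so it equals $y^+$.

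*Least state.* Start with $D=V$ and use least fixed points. Now the sets decrease and the vectors increase. The inclusion $D\supseteq\mathrm{Def}(y^-)$ gives $F^D(y^-)\le y^-$. Hence $y\le y^-$ and $\mathrm{Def}(y)\supseteq\mathrm{Def}(y^-)$. After at most $n+1$ iterations we obtain $y^-$.

This proves (a).

### Step 4: evaluation oracles

For (b), start with $T_v=\{-Q,Q\}$. Call a bounded cell coarse in either of two cases.

- Its length is at least $Q^{-2}$. Such a cell is split at its midpoint.
- It is shorter, and its interior contains a fraction with denominator at most $Q$. Such a cell is split at that fraction.

The fraction in the second case is unique, since two such fractions differ by at least $Q^{-2}$. Continued fractions find it, or show that none exists, in polynomial time.

A cell that is not coarse has no breakpoint in its interior, so interpolation is exact on it. The cell containing a fixed real number is split $O(\log Q)$ times, and all splitting points have $O(\log Q)$ bits. Lemma 3 does not require $T_v$ to consist of breakpoints. Steps 1–3 therefore apply with $O(\log Q)$ in place of $\log K$. ∎

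## 6. Consequences

### Indivisible money

Suppose liabilities and external assets are integers. A coin-ranking strategy is a monotone rule that maps each integer $x\in[0,L_v]$ to an integer vector $p_v(x)$. In default, the budget in (3) is rounded down to an integer.

**Corollary 4.** For all coin-ranking strategies that can be evaluated in polynomial time, the greatest and least integer clearing payments can be computed in polynomial time. This holds with binary-encoded liabilities, default costs and negative external assets.

*Proof.* Let $U=2+\sum_vL_v$, which bounds all inflows. Give $\psi_v$ the corners

$$\Big(j,\ p_v\big(\min\{L_v,\max\{0,\lfloor\bar e_v+\beta_vj\rfloor\}\}\big)\Big),\qquad j=0,\dots,U.$$

Consecutive budgets differ by 0 or 1, so (1) holds. Apply Theorem 1(a) with $K=U$.

The integer clearing states are exactly the integer fixed points of $\Phi$. It remains to show that $y^+$ and $y^-$ are integral. The vector $\Phi(\lceil y^+\rceil)$ is integral and at least $y^+$, so it is at least $\lceil y^+\rceil$. By (2), $\lceil y^+\rceil\le y^+$. The argument for $\lfloor y^-\rfloor$ is symmetric. ∎

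For example, consider priority-proportional payments in whole coins. Rank the $j$-th coin owed by $v$ to $w$ lexicographically by

$$(\text{priority class of }w,\ \ j/(\ell_v)_w,\ \ w).$$

This is D'Hondt rounding within each class. The rank of a coin can be computed with one integer division per creditor, so $p_v(x)$ can be evaluated by binary search. Corollary 4 therefore applies.

### Proper payments

Following [3], call clearing payments *proper* if every paying firm is reachable, along positive payments, from a firm with positive external assets. The postprocessing of [3] works for all our rules.

**Corollary 5.** In model (3), and in its integer version, the greatest proper clearing payments can be obtained from the greatest clearing payments by one graph search.

*Proof.* In the greatest clearing payments, let $R$ be the set of reachable firms and let $W=V\setminus R$. No money flows from $R$ to $W$. Every $v\in W$ has $e_v\le0$, so it never pays more than it receives. Summing over $W$ shows that no money flows from $W$ to $R$ either.

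Set all payments by $W$ to zero. Inflows in $R$ are unchanged, and firms in $W$ now receive and pay nothing. The result is clearing and proper.

Any other proper clearing payments are bounded by the greatest clearing payments. So only firms in $R$ pay in them, and they are bounded by our result. ∎

### Arbitrary real monotone rules

**Corollary 6.** Let the $p_v$ be arbitrary monotone rules that can be evaluated exactly at rational points. Let $L=\max_vL_v$ and $0<\varepsilon<L$. Using $\mathrm{poly}(n,\log(L/\varepsilon))$ evaluations and arithmetic operations, we can compute the greatest and least clearing payments for monotone rules $\tilde p_v$ that satisfy

$$\|\tilde p_v(x)-p_v(x)\|_1\le\varepsilon/n\qquad\text{for all }v,x.$$

Without default costs, the resulting equities $\max\{0,e_v+y_v-L_v\}$ differ from those of any exact clearing state by at most $\varepsilon$ in total.

*Proof.* Let $\tilde p_v$ interpolate $p_v$ on $K=\lceil nL/\varepsilon\rceil$ equal subintervals of $[0,L_v]$. On a subinterval $[x,x']$, both rules take values between $p_v(x)$ and $p_v(x')$. This box has $\ell_1$-diameter $x'-x\le\varepsilon/n$. Apply Theorem 1(a). Its operation count does not use rationality, so real oracle values are also allowed.

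Now assume there are no default costs. Put

$$b_v(t)=\min\{L_v,\max\{0,e_v+t\}\},\qquad E_v(t)=e_v+t-b_v(t).$$

Let $y$ be an exact clearing state and $z$ a computed one. Since $\|p_v(x)-p_v(x')\|_1=|x-x'|$,

$$\|y-z\|_1\le\sum_v|b_v(y_v)-b_v(z_v)|+\varepsilon.$$

Both $b_v$ and $E_v$ are nondecreasing, so

$$|y_v-z_v|=|b_v(y_v)-b_v(z_v)|+|E_v(y_v)-E_v(z_v)|.$$

Hence $\sum_v|E_v(y_v)-E_v(z_v)|\le\varepsilon$. The equity of $v$ is the positive part of $E_v$, and the claim follows. ∎

### Token routing

Consider a directed graph in which sinks absorb tokens. Every other vertex $v$ has an infinite sequence of out-neighbours and sends its $j$-th token to the $j$-th entry. Let $C_v(j)\in\mathbb Z^n_{\ge0}$ count the occurrences of each vertex among the first $j$ entries.

**Corollary 7.** Suppose $C_v(j)$ is computable in polynomial time, with $j$ in binary. Given initial token numbers $\sigma_v$ and a bound $M\ge1$ in binary, we can decide in polynomial time whether all tokens are absorbed with no vertex sending more than $M$ times. If so, we can compute the exact traffic on every edge.

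*Proof.* For a non-sink $v$, let $\varphi_v$ have corners $(j-\sigma_v,C_v(j))$ for $0\le j\le M$. For a sink, let $\varphi_v=0$. Compute the least fixed point $y^-$ of the resulting network map $F$.

Run the process in any order, allowing each vertex to send at most $M$ times. Let $y$ count the tokens received so far. Initially $y=0\le y^-$. If $y\le y^-$, then after one more move the receipts are at most $F(y)\le y^-$.

When the process stops, each non-sink $v$ has sent $\min\{M,\sigma_v+y_v\}$ tokens. So $y=F(y)$, and therefore $y=y^-$. All tokens have been absorbed exactly when $\sigma_v+y_v^-\le M$ for every non-sink $v$. The traffic out of $v$ is $\varphi_v(y_v^-)$. ∎

ARRIVAL is the case of one token and sequences of period two. The sinks are the destination and the vertices that cannot reach it, and $M=2^{O(n)}$ suffices [11].

## 7. Two limits

**The factor $\log K$ is necessary.** Take a sink and $m=\lfloor(n-1)/2\rfloor$ disjoint pairs of firms $(a,b)$, with no external assets or default costs. In each pair, $a$ and $b$ owe each other $K-1$ coins, and $a$ owes one coin to the sink. Firm $a$ pays the sink after exactly $j$ coins have gone to $b$. The value $j\in\{0,\dots,K-1\}$ is unknown and is chosen separately for each pair. The corners of $a$ are at the integers $0,\dots,K$.

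The inflows of a pair clear exactly when $0\le y_a=y_b\le j$. So the greatest clearing state reveals every $j$. There are $K^m$ possible outputs, and each corner query has at most two possible answers. Every deterministic algorithm therefore needs at least $m\log_2K$ queries. For fixed $n$, the query bound of Theorem 1(a) is optimal up to a constant factor.

**The constant 1 in (1) cannot be increased.** Fix $0<\delta<1$ and a set $W\subseteq\{0,\dots,K\}$ containing 0. Let $f$ interpolate the values $f(j)=j$ for $j\in W$ and $f(j)=j-\delta$ for $j\notin W$, and be constant outside $[0,K]$. Then $f$ is nondecreasing, with slopes at most $1+\delta$. The greatest fixed point of

$$F(y_1,y_2)=\big(\min\{K,\max\{0,y_2\}\},\ f(y_1)\big)$$

has $y_1=\max W$. Deciding whether this is positive takes $K$ corner queries in the worst case, and it is NP-hard when $W$ is given by a circuit. Thus the polylogarithmic bound fails, already for two firms, if payments may grow even slightly faster than income.
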